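\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rT}{\mathrm T}
\newcommand{\rH}{\mathrm H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[A short proof of the weak Liouville theorem]{A short proof of the weak Liouville theorem\\ for Tonelli Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37J51, 37J35; Secondary 53D12}

\begin{abstract}
Sorrentino proved that a Tonelli Hamiltonian with $n$ degrees of freedom and $n$ independent integrals of motion, not assumed to commute, has an invariant Lagrangian graph in each cohomology class, and that it is Liouville integrable if the first Betti number of the base is $n$. We give a short proof of these results in which Tonelli's theorem is the only variational input. The cheapest ways of leaving a suitable point and of returning to it lie in a single level set of the integrals, and the implicit function theorem makes them coincide. The flows of the integrals are never used, so integrals of class $C^1$ suffice.
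\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $H$ be a Hamiltonian on a symplectic manifold of dimension $2n$. An \emph{integral of motion} of $H$ is a function that is constant along its orbits; for a $C^1$ function $G$ this means that $\{H,G\}=0$. Suppose that $H$ has $n$ independent smooth integrals whose mutual Poisson brackets vanish. \emph{Liouville's theorem} \cite[Section 49]{Arnold} then says that every compact component of a common level set is a Lagrangian torus, on which the flow is conjugate to a linear one. We call the system \emph{integrable in the sense of Liouville} if such tori form a regular foliation of the phase space.

The vanishing of the brackets is essential to the classical proof. Sorrentino \cite{Sor} discovered that much survives without it when $H$ is a \emph{Tonelli Hamiltonian}. By this we mean a $C^2$ function on the cotangent bundle of a compact connected $n$-manifold $M$ without boundary, which is superlinear and has positive definite Hessian in each fiber.

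\begin{definition}[\textbf{Weak integrability}]
Let $1\le k\le\infty$. We say that $H$ is \emph{weakly integrable of class $C^k$} if it has $n$ integrals of motion $F_1,\dots,F_n$ of class $C^k$ such that $F=(F_1,\dots,F_n):\rT^*M\to\R^n$ is a submersion.
\end{definition}

The definition in \cite{Sor} is the case $k=2$. We shall prove the two main theorems of that paper for every $k\ge1$. Complete statements are in Section \ref{secliouville}.

\medskip
\noindent\textbf{Theorem \ref{main} (Weak Liouville theorem).}
\emph{Each cohomology class $c\in\rH^1(M;\R)$ contains exactly one Lagrangian graph invariant under a given weakly integrable Tonelli Hamiltonian. This graph is as smooth as the integrals, and all its orbits are recurrent.}

\medskip
\noindent\textbf{Theorem \ref{main2}.}
\emph{If moreover $\dim\rH^1(M;\R)=n$, then $M$ is a torus and the system is integrable in the sense of Liouville.}
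\medskip

The proof in \cite{Sor} shows first that the Hamiltonian flows of the $F_i$ preserve the Mather and Aubry sets of $H$. This is derived from Bernard's $C^{1,1}$ critical subsolutions \cite{BernardC11} and a description of minimizing measures from \cite{FGS}; it also follows from the symplectic invariance of these sets \cite{BernardSymp}. Mather's graph theorem \cite{Mather91} then implies that the Mather set projects onto $M$, and weak KAM theory \cite{Fathi} that it is Lagrangian. Butler and Sorrentino \cite{BS} localized and refined the result, building on the same argument.

Our proof uses none of these tools. It treats the $F_i$ as conserved quantities rather than as generators of symmetries. After reducing to $c=0$, we consider the least action $S(x,y)$ needed to go from $x$ to $y$, normalized so that $S(o,o)=0$ at some point $o$. There are three steps.
\begin{itemize}
\item Optimal paths have no corners. Hence the momenta with which one arrives from $o$, and those with which one departs for $o$, all lie in one level set of $F$ [Proposition \ref{onelevel}].
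\item At a point where $S(o,\cdot)$ and $-S(\cdot,o)$ touch, these momenta vary at a bounded rate [Lemma \ref{rate}].
\item The level set is therefore a graph near that point, so the two functions agree nearby, and hence everywhere. Their differential is the invariant graph [Lemma \ref{existence}].
\end{itemize}
The equality of this graph with the Mather and Aubry sets is deduced afterwards from their definitions.

Several ingredients are borrowed. The function $S$ is a variant of Ma\~n\'e's potential \cite{Mane} and of the Peierls barrier \cite{Mather93}. The functions $S(o,\cdot)$ and $-S(\cdot,o)$ play the role of Fathi's backward and forward weak KAM solutions, and Lemma \ref{rate} is the elementary estimate behind his proof of the graph theorem \cite{Fathi}. A relative of Proposition \ref{onelevel} is the theorem of Zavidovique \cite{Zav} (see also Cui and Li \cite{CL}) that commuting Tonelli Hamiltonians have the same weak KAM solutions. The invariant metric in Lemma \ref{isometry} comes from \cite{BS}, and the argument for Lemma \ref{family} is adapted from \cite{Sor}. Integrals of class $C^1$ that do commute were studied by Arnaud and Xue \cite{AX}. As far as we know, the level set argument and the non-commuting $C^1$ case are new.

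Section \ref{secaction} introduces $S$ and relates it to the integrals of motion. Section \ref{secliouville} contains the proofs of the theorems. The basic properties of $S$, which hold for every Tonelli Hamiltonian, are proved in Section \ref{secproof}.

\section{Minimal action and integrals of motion}\label{secaction}

Fix a Riemannian metric on $M$. Let $\pi:\rT^*M\to M$ be the projection and $\omega$ the canonical symplectic form, and let $X_G$ denote the Hamiltonian vector field of a function $G$. A Tonelli Hamiltonian $H$ is proper, so its flow $\Phi^t$ is complete; it consists of $C^1$ symplectic diffeomorphisms. The Lagrangian $L(x,v)=\max_p\,(p\cdot v-H(x,p))$ is $C^2$ and superlinear, and the Legendre transform $\cL(x,v)=(x,\partial_vL(x,v))$ conjugates its Euler--Lagrange flow to $\Phi^t$. The \emph{action} of an absolutely continuous curve $\gamma$ is $\int L(\gamma,\dot\gamma)\,dt$. We rely on the following classical fact \cite[Chapter 3]{Fathi}.

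\medskip
\noindent\textbf{Theorem [Tonelli].}
\emph{Given $x,y\in M$ and $T>0$, the action has a minimum among the absolutely continuous curves $[0,T]\to M$ from $x$ to $y$. Every minimizer $\gamma$ is a $C^2$ solution of the Euler--Lagrange equation, so $\cL(\gamma,\dot\gamma)$ is an orbit segment of $H$.}
\medskip

Two sets appear in the statement of Theorem \ref{main}. Let $\eta$ be a closed $1$-form of class $c$, regarded as a function on $\rT M$. Let $-\alpha(c)$ be the infimum of $\int(L-\eta)\,d\mu$ over the probability measures $\mu$ invariant under the Euler--Lagrange flow, and put $\ell=L-\eta+\alpha(c)$.
\begin{itemize}
\item The \emph{Mather set} $\cM^*_c(H)$ is the image under $\cL$ of the union of the supports of the measures that attain this infimum.
\item Let $\phi(x,y)$ be the infimum of $\int\ell$ over all curves from $x$ to $y$. A solution $\gamma:\R\to M$ is \emph{static} (a \emph{regular minimizer} in Mather's terminology) if $\int_s^t\ell(\gamma,\dot\gamma)=-\phi(\gamma(t),\gamma(s))$ for all $s<t$. The \emph{Aubry set} $\cA^*_c(H)$ is the union of the corresponding orbits of $H$.
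\end{itemize}
Adding an exact form to $\eta$ changes neither set. A \emph{Lipschitz Lagrangian graph} of class $c$ is the graph of $\eta+dw$ with $w\in C^{1,1}(M)$.

The next lemma lists what we need to know about minimal action. In it, $S(x,y)$ is the infimum of the action, with $L$ normalized by a constant, over curves from $x$ to $y$ of duration at least $1$. The covectors $P$ and $Q$ are limits of the initial and final momenta of almost optimal orbits.

\begin{lemma}\label{potential}
For every Tonelli Hamiltonian there are a continuous function $S:M\times M\to\R$ and covectors $P(x,y)\in\rT^*_xM$, $Q(x,y)\in\rT^*_yM$, defined for all $x,y\in M$, with the following properties.
\begin{itemize}
\item[(a)] $S(x,z)\le S(x,y)+S(y,z)$ for all $x,y,z$.
\item[(b)] $G(P(x,y))=G(Q(x,y))$ for every continuous integral of motion $G$.
\item[(c)] Every point has a coordinate ball $U$ and a constant $C$ such that, for all $x\in M$ and $y,y'\in U$,
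\begin{align*}
S(x,y')&\le S(x,y)+Q(x,y)\cdot(y'-y)+C|y'-y|^2,\\
S(y',x)&\le S(y,x)-P(y,x)\cdot(y'-y)+C|y'-y|^2.
\end{align*}
\item[(d)] $S(o,o)=0$ for some $o\in M$.
\end{itemize}
\end{lemma}

The proof is in Section \ref{secproof}. Properties (a) and (c) give a form of the Weierstrass--Erdmann corner condition:
\begin{equation}\label{corner}
S(x,y)+S(y,z)=S(x,z)\quad\Longrightarrow\quad Q(x,y)=P(y,z).
\end{equation}
Indeed, for all $y'$ near $y$ we then have
\[
0\le S(x,y')+S(y',z)-S(x,z)\le\big(Q(x,y)-P(y,z)\big)\cdot(y'-y)+2C|y'-y|^2 .
\]

Fix $o$ as in (d) and define
\[
u^-(y)=S(o,y),\quad u^+(y)=-S(y,o),\qquad
\sigma^-(y)=Q(o,y),\quad \sigma^+(y)=P(y,o).
\]
Then $u^+\le u^-$ by (a), with equality at $o$, and (c) reads
\begin{equation}\label{semi}
\begin{aligned}
u^-(y')&\le u^-(y)+\sigma^-(y)\cdot(y'-y)+C|y'-y|^2,\\
u^+(y')&\ge u^+(y)+\sigma^+(y)\cdot(y'-y)-C|y'-y|^2.
\end{aligned}
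\end{equation}
The sections $\sigma^\pm$ of $\rT^*M$ are defined everywhere, but are in general discontinuous. The key observation is the following.

\begin{proposition}\label{onelevel}
Every continuous integral of motion $G$ takes one and the same value on the images of $\sigma^-$ and $\sigma^+$.
\end{proposition}

\begin{proof}
Since $S(o,o)=0$, we may apply \eqref{corner} to the triples $(o,o,y)$ and $(y,o,o)$. This gives $P(o,y)=Q(o,o)$ and $Q(y,o)=P(o,o)$. Now by (b),
\[
G(Q(o,y))=G(P(o,y))=G(Q(o,o))=G(P(o,o))=G(Q(y,o))=G(P(y,o)).\qedhere
\]
\end{proof}

\begin{lemma}\label{rate}
If $u^-(x)=u^+(x)$, then $\sigma^-(x)=\sigma^+(x)$ and, in coordinates, $|\sigma^\pm(y)-\sigma^\pm(x)|\le 6C|y-x|$ for all $y$ near $x$.
\end{lemma}

\begin{proof}
The first claim is \eqref{corner} for the triple $(o,x,o)$. For the second, take $x$ as the origin and subtract the same affine function from $u^-$ and $u^+$, so that $u^\pm(0)=0$ and $\sigma^\pm(0)=0$. By \eqref{semi}, $-C|y|^2\le u^+(y)\le u^-(y)\le C|y|^2$. So for every $h$ with $|h|=|y|$,
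\[
-4C|y|^2\le u^-(y+h)\le u^-(y)+\sigma^-(y)\cdot h+C|y|^2\le\sigma^-(y)\cdot h+2C|y|^2 .
\]
Hence $|\sigma^-(y)|\le 6C|y|$. The case of $\sigma^+$ is symmetric.
\end{proof}

\begin{remark}
For the pendulum $H=p^2/2+\cos x$, the sections $\sigma^-$ and $\sigma^+$ trace pieces of the unstable and stable separatrices of the saddle. They lie in one energy level, and can be distinct only because that level is singular at the saddle. Weak integrability rules out such singularities.
\end{remark}

\section{The weak Liouville theorem}\label{secliouville}

Throughout this section $H$ is a Tonelli Hamiltonian on $\rT^*M$ that is weakly integrable of class $C^k$, $k\ge1$, with integrals $F=(F_1,\dots,F_n)$.

\begin{theorem}[\textbf{Weak Liouville theorem}]\label{main}\leavevmode
\begin{itemize}
\item[i)] For every $c\in\rH^1(M;\R)$ there is an invariant Lagrangian graph $\Lambda_c$ of cohomology class $c$ and of regularity $C^k$. It is the support of an invariant probability measure, every orbit in it is recurrent, and $\Lambda_c=\cM^*_c(H)=\cA^*_c(H)$.
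\item[ii)] The graphs $\Lambda_c$ are pairwise disjoint, and $\Lambda_c$ is the only invariant Lipschitz Lagrangian graph of class $c$.
\item[iii)] The union $\Lambda^*=\bigcup_c\Lambda_c$ is closed. If $\Lambda_c$ lies in the interior of $\Lambda^*$, then the flow on $\Lambda_c$ is $C^k$-conjugate to a linear flow on $\T^n$, and $M$ is diffeomorphic to $\T^n$. If $\Lambda^*$ is open, then the $F_i$ are in involution and $H$ is integrable in the sense of Liouville.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
If $\dim\rH^1(M;\R)=n$, then $H$ is integrable in the sense of Liouville and $M$ is diffeomorphic to $\T^n$.
\end{theorem}

The main step is the construction of the graphs.

\begin{lemma}\label{existence}
Each class $c\in\rH^1(M;\R)$ contains a closed $1$-form $\theta_c$ of regularity $C^k$ whose graph $\Lambda_c$ is a connected component of a level set of $F$. The matrix $\partial_pF$ is invertible along $\Lambda_c$.
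\end{lemma}

\begin{proof}
Translation of the fibers by a smooth closed $1$-form is symplectic and preserves our hypotheses, so we may assume that $c=0$. By Proposition \ref{onelevel}, $\sigma^-$ and $\sigma^+$ take their values in one level set $N=F^{-1}(a)$. The set $Z=\{u^-=u^+\}$ is closed and contains $o$. We show that it is open.

Let $x\in Z$ and $\xi=\sigma^-(x)=\sigma^+(x)$, and work in coordinates. Suppose that a linear combination $G=\sum\lambda_iF_i$ satisfies $\partial_pG(x,\xi)=0$. Since $G$ is constant on $N$, Lemma \ref{rate} gives
\[
0=G(y,\sigma^-(y))-G(x,\xi)=\partial_xG(x,\xi)\cdot(y-x)+o(|y-x|)\qquad(y\to x).
\]
Thus $dG(x,\xi)=0$, and all $\lambda_i$ vanish by independence. This proves that $\partial_pF(x,\xi)$ is invertible.

By the implicit function theorem, $N$ coincides near $(x,\xi)$ with the graph of a $C^k$ section. Both $\sigma^-$ and $\sigma^+$ are continuous at $x$, so both equal this section on a small ball around $x$. On that ball, \eqref{semi} shows that $w=u^--u^+$ satisfies $|w(y')-w(y)|\le2C|y'-y|^2$. Hence $w$ is constant there, and equal to $w(x)=0$.

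So $Z=M$. By \eqref{semi}, the function $u^-=u^+$ is differentiable, with differential $\theta_0:=\sigma^-=\sigma^+$. We have just seen that $\theta_0$ is $C^k$ and that its graph is open in $N$. Being compact and connected, this graph is a component of $N$.
\end{proof}

The flow preserves each component of each level set of $F$, so $\Lambda_c$ is invariant. Two such components are equal or disjoint, so the $\Lambda_c$ are pairwise disjoint.

We also recall that \emph{$H$ is constant on any invariant Lipschitz Lagrangian graph}. Indeed, over almost every point of $M$ the graph has a tangent space, which is Lagrangian and contains $X_H$, and is therefore annihilated by $dH$. A Lipschitz function on $M$ whose differential vanishes almost everywhere is constant.

\begin{lemma}\label{isometry}
The vector fields $X_{F_1},\dots,X_{F_n}$ are tangent to $\Lambda_c$. The flow on $\Lambda_c$ preserves a probability measure of full support, and each of its orbits is recurrent.
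\end{lemma}

\begin{proof}
The space $\rT\Lambda_c=\ker dF$ is Lagrangian, so it equals its symplectic orthogonal, which has the $X_{F_i}$ as a basis. Since $\Phi^t$ preserves $\omega$ and $F_i$, it preserves $X_{F_i}$. It is thus an isometry of the continuous Riemannian metric on $\Lambda_c$ that makes this frame orthonormal, and it preserves the normalized volume. Given $z\in\Lambda_c$, choose times $t_j$ with $t_{j+1}-t_j\to\infty$ such that $\Phi^{t_j}(z)$ converges. By isometry, $\Phi^{t_{j+1}-t_j}(z)\to z$.
\end{proof}

Next we describe a neighborhood of $\Lambda_c$. Let $a$ be the value of $F$ on $\Lambda_c$. The map $(\pi,F):\rT^*M\to M\times\R^n$ is a local diffeomorphism along $\Lambda_c$, and sends this compact set bijectively onto $M\times\{a\}$. It therefore sends an open neighborhood $W$ of $\Lambda_c$ diffeomorphically onto $M\times B$, where $B$ is a small ball around $a$. Thus $W$ is the union of the graphs of $1$-forms $\vartheta_b$, $b\in B$, which are jointly $C^k$ in $(x,b)$ and satisfy $F\circ\vartheta_b=b$ and $\vartheta_a=\theta_c$. Each of these graphs is compact, connected and open in its level set. Consequently,
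\begin{equation}\label{leaf}
\text{if $\Lambda_{c'}$ meets $W$, then $\theta_{c'}=\vartheta_b$ for some $b\in B$.}
\end{equation}

\begin{lemma}\label{family}
The map $\Theta:\rH^1(M;\R)\times M\to\rT^*M$, $\Theta(c,x)=\theta_c(x)$, is injective, continuous and proper.
\end{lemma}

\begin{proof}
Injectivity is the disjointness of the graphs. Choose smooth closed representatives $\eta_c$ depending linearly on $c$. The form $\theta_{c'}-\theta_c-\eta_{c'-c}$ is exact, so it vanishes somewhere on $M$. Hence $\Lambda_{c'}$ has a point at distance $O(|c'-c|)$ from $\Lambda_c$. By \eqref{leaf}, for $c'$ near $c$ we have $\theta_{c'}=\vartheta_b$, where $b\to a$ as $c'\to c$. This proves continuity.

Finally, if $\Lambda_c$ meets a given compact set, then the constant value of $H$ on $\Lambda_c$ is bounded. So $\theta_c$ is uniformly bounded, and so are its periods. Thus $\Theta$ is proper.
\end{proof}

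\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $e$ be the value of $H$ on $\Lambda_c$.

i) It remains to identify the Mather and Aubry sets, and we use $\eta=\theta_c$ in their definitions. By the definition of $L$, the function $L-\theta_c+e$ is nonnegative and vanishes exactly on $\cL^{-1}(\Lambda_c)$. In view of Lemma \ref{isometry}, $\alpha(c)=e$, the minimizing measures are the invariant measures carried by this set, and $\cM^*_c(H)=\Lambda_c$.

Since $\ell\ge0$ and hence $\phi\ge0$, the function $\ell$ vanishes along every static curve. So $\cA^*_c(H)\subseteq\Lambda_c$. Conversely, let $\gamma$ be the projection of an orbit in $\Lambda_c$, and let $s<t$. By recurrence, $\gamma$ comes back arbitrarily close to $\gamma(s)$ after time $t$, with $\ell=0$ all along. Closing the gap by a short unit speed geodesic, we get $\phi(\gamma(t),\gamma(s))=0$. So $\gamma$ is static.

ii) Disjointness has been proved. Suppose that the graph of $\theta_c+dw$ is invariant, with $w\in C^{1,1}(M)$. It meets $\Lambda_c$ over a critical point of $w$, so $H=e$ on it. By strict convexity,
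\[
dw\cdot\partial_pH(\theta_c)\le H(\theta_c+dw)-H(\theta_c)=0,
\]
with equality only where $dw=0$. The left side is the derivative of $w\circ\pi$ along the flow on $\Lambda_c$, so its integral for the measure of Lemma \ref{isometry} is zero. As this measure has full support, $dw=0$ everywhere.

iii) The set $\Lambda^*$ is the image of the proper map $\Theta$, so it is closed.

Suppose that $\Lambda_c$ lies in its interior, and shrink $B$ so that $W\subseteq\Lambda^*$. By \eqref{leaf}, every $\vartheta_b$ is one of the $\theta_{c'}$. It is therefore closed, and $H\circ\vartheta_b$ is a constant $E(b)$. We now follow Jacobi's method. The continuous forms $\beta_i=\partial\vartheta_b/\partial b_i|_{b=a}$ are closed, because their integrals over contractible loops vanish. Differentiating $F\circ\vartheta_b=b$ and $H\circ\vartheta_b=E(b)$ gives
\[
\beta_i\cdot\partial_pF_j(\theta_c)=\delta_{ij},\qquad
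\beta_i\cdot\partial_pH(\theta_c)=\partial_iE(a).
\]
In particular the $\beta_i$ form a coframe. Their primitives on the universal cover define a $C^k$ map $\widetilde M\to\R^n$, which is a local isometry for the complete metric $\sum\beta_i^2$. This map is a covering, hence a diffeomorphism. It turns the deck transformations into translations, and so identifies $\Lambda_c\cong M$ with the quotient of $\R^n$ by a lattice. By the second identity, the flow becomes translation by $t\nabla E(a)$.

If $\Lambda^*$ is open, it is all of $\rT^*M$ by connectedness. The components of the level sets of the submersion $F$ are then exactly the $\Lambda_c$. They foliate $\rT^*M$ by invariant Lagrangian tori with linear dynamics, and $\{F_i,F_j\}=\omega(X_{F_i},X_{F_j})=0$ by Lemma \ref{isometry}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
The map $\Theta$ is a continuous injection between two manifolds of dimension $2n$. By Brouwer's invariance of domain, its image $\Lambda^*$ is open. Now apply Theorem \ref{main} iii).
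\end{proof}

\section{Proof of Lemma \ref{potential}}\label{secproof}

The arguments of this section are standard, and are included to keep the paper self-contained. Call a curve \emph{admissible} if it is absolutely continuous and its duration is at least $1$. Its \emph{mean action} is its action divided by its duration. Adding a constant to $L$ does not change the flow, and $L$ is bounded below. So we may assume that
\begin{equation}\label{normal}
\text{the infimum of the mean action over closed admissible curves is $0$.}
\end{equation}
Let $S(x,y)$ be the infimum of the action over admissible curves from $x$ to $y$. It is finite, since all these curves can be closed up by one fixed curve from $y$ to $x$. Also $S(x,x)\ge0$.

\medskip
(a) This follows by concatenation.

\medskip
(b) Let $C_0$ be the maximum of $L$ on vectors of length at most $\operatorname{diam}M$. Comparison with a constant speed geodesic shows that an admissible minimizer has mean action at most $C_0$. Its velocity therefore visits the compact set $\{L\le C_0\}$. Since $H$ is conserved and proper, the orbits of all admissible minimizers stay in one compact set $K\subset\rT^*M$.

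By Tonelli's theorem, there are admissible minimizers $\gamma_j$ from $x$ to $y$ whose actions tend to $S(x,y)$. After passing to a subsequence, their initial and final momenta converge. Call the limits $P(x,y)$ and $Q(x,y)$. An integral of motion has the same value at the two ends of each orbit, and (b) follows by continuity.

\medskip
(c) Take a chart with image $\R^n$, and let $U$ be its unit ball. Admissible minimizers have uniformly bounded speed. So there is $\delta\in(0,1]$ such that any admissible minimizer $\gamma:[0,T]\to M$ ending at a point $y\in U$ stays in the ball of radius $2$ during $[T-\delta,T]$. Let $y'\in U$ and $h=y'-y$. On that interval replace $\gamma$ by $\gamma+\chi h$, where $\chi$ increases linearly from $0$ to $1$. By Taylor's formula and the Euler--Lagrange equation, the action increases by at most
\[
\int_{T-\delta}^T\big(\chi\,\partial_xL+\dot\chi\,\partial_vL\big)(\gamma,\dot\gamma)\cdot h\,dt+C|h|^2
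=\partial_vL(\gamma(T),\dot\gamma(T))\cdot h+C|h|^2 .
\]
Here $C$ depends only on $\delta$ and on the second derivatives of $L$ on a fixed compact set. Applying this to the $\gamma_j$ and passing to the limit gives the first inequality. The second is obtained in the same way at the initial point.

Since $P$ and $Q$ take values in $K$, these inequalities show that $S$ is locally Lipschitz in each variable, uniformly in the other. In particular $S$ is continuous.

\medskip
(d) Suppose that $S(x,x)>0$ for all $x$. By continuity and compactness, there are $\varepsilon>0$ and a cover $V_1,\dots,V_m$ of $M$ such that $S\ge\varepsilon$ on each $V_i\times V_i$. Consider a closed admissible curve $\gamma:\R/T\Z\to M$. For some $i$, at least $\lfloor T\rfloor/m\ge T/(2m)$ of the instants $0,1,\dots,\lfloor T\rfloor-1$ are mapped into $V_i$. These instants cut $\gamma$ into the same number of admissible arcs, each of action at least $\varepsilon$. So the mean action of $\gamma$ is at least $\varepsilon/(2m)$, contradicting \eqref{normal}.\qed

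\begin{thebibliography}{99}

\bibitem{AX} M.-C. Arnaud and J. Xue, \emph{A $C^1$ Arnol'd--Liouville theorem}, arXiv:1612.08755.

\bibitem{Arnold} V. I. Arnol'd, \emph{Mathematical methods of classical mechanics}, 2nd ed., Graduate Texts in Mathematics 60, Springer, 1989.

\bibitem{BernardC11} P. Bernard, \emph{Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation on compact manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 445--452.

\bibitem{BernardSymp} P. Bernard, \emph{Symplectic aspects of Mather theory}, Duke Math. J. \textbf{136} (2007), 401--420.

\bibitem{BS} L. T. Butler and A. Sorrentino, \emph{Weak Liouville--Arnol'd theorems and their implications}, Comm. Math. Phys. \textbf{315} (2012), 109--133; arXiv:1011.0172.

\bibitem{CL} X. Cui and J. Li, \emph{On commuting Tonelli Hamiltonians: autonomous case}, arXiv:0911.3471.

\bibitem{Fathi} A. Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, preliminary version no.~10, Lyon, 2008.

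\bibitem{FGS} A. Fathi, A. Giuliani and A. Sorrentino, \emph{Uniqueness of invariant Lagrangian graphs in a homology or a cohomology class}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{8} (2009), 659--680.

\bibitem{Mane} R. Ma\~n\'e, \emph{Lagrangian flows: the dynamics of globally minimizing orbits}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{28} (1997), 141--153.

\bibitem{Mather91} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. \textbf{207} (1991), 169--207.

\bibitem{Mather93} J. N. Mather, \emph{Variational construction of connecting orbits}, Ann. Inst. Fourier (Grenoble) \textbf{43} (1993), 1349--1386.

\bibitem{Sor} A. Sorrentino, \emph{On the integrability of Tonelli Hamiltonians}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5071--5089; arXiv:0903.4300.

\bibitem{Zav} M. Zavidovique, \emph{Weak KAM for commuting Hamiltonians}, Nonlinearity \textbf{23} (2010), 793--808; arXiv:0911.3739.

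\end{thebibliography}

\end{document}
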